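\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\ov}{\overline}

\begin{document}

\title[Strongly prime images of Lie algebras]{Strongly prime images of
Lie algebras and of their algebras of quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we settle the question, which goes back to Zelmanov, of
whether every non-degenerate Lie algebra is a subdirect product of
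strongly prime ones. This was known to hold in characteristic zero. We
prove it for all countably generated Lie algebras over any ring of
scalars containing $1/6$, and we show that neither hypothesis can be
dropped. In fact, over every field of odd characteristic there is a
non-degenerate Lie algebra of dimension $\aleph_1$ without any strongly
prime image. It arises as an algebra of quotients of $R^{(-)}/Z(R)$,
where $R$ is a semiprime associative algebra with a derivation that
leaves no prime ideal invariant. The existence of $R$ solves in the
negative a problem studied by Chuang and Lee. We obtain parallel
results for multiplicatively semiprime algebras.
\end{abstract}

\maketitle

\section*{Introduction}

The structure of a semiprime ring is usually studied in two steps: one
writes it as a subdirect product of prime rings, and then passes to
rings of quotients of the factors. For Lie algebras, the second step
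was made available by Siles Molina~\cite{msm}. Perera and Siles
Molina~\cite{PS} then related Lie algebras of quotients to the
associative ones, and to the notions of density and multiplicative
semiprimeness.

This paper deals with the first step. The Lie algebras for which there
is a workable structure theory are the \emph{non-degenerate} ones, in
which $[x,[x,L]]=0$ forces $x=0$. Those that are also prime are called
\emph{strongly prime}. A non-degenerate Lie algebra always has plenty
of prime images, but these may be degenerate. One is thus led to ask:
\emph{is every non-degenerate Lie algebra a subdirect product of
strongly prime Lie algebras?} Equivalently, is the Kostrikin radical of
a Lie algebra the intersection of its strongly prime ideals?

The question goes back to Zelmanov's work on this radical (see
\cite{Z1} and \cite{GG}), and its analogue for Jordan algebras has a
positive answer~\cite{Z2}. Garc\'\i a and G\'omez Lozano~\cite{GG}
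answered it affirmatively over fields of characteristic zero. They did
the same for several special classes over other rings of scalars, among
them Artinian Lie algebras and Lie algebras that come from associative
algebras. The Kostrikin radical has been further studied by
Golubkov~\cite{Go1}, who has also recently extended the method of
orthogonal completion to this setting~\cite{Go2,Go3}. That method
yields strongly prime images of a larger algebra, rather than of the
given one. To our knowledge, the question has remained open in positive
characteristic, even for finitely generated algebras.

We give a complete answer in Theorem~\ref{main}. \emph{Over a ring of
scalars $\Phi$, the answer is affirmative for all countably generated
Lie algebras if and only if $1/6\in\Phi$, and it is affirmative for all
Lie algebras if and only if $\Phi$ is a $\mathbb Q$-algebra.} Only the
sufficiency of the last condition was known. Over a field of
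characteristic $p\geq5$, the least dimension of a counterexample is
exactly $\aleph_1$. No set-theoretic hypothesis is involved.

The positive part is proved in Section 2. It follows from
Theorem~\ref{generic}, which is valid for every countably generated
semiprime algebra, associative or not. That theorem constructs prime
ideals $P$ such that any multiplication operator which vanishes modulo
$P$ already vanishes modulo an annihilator ideal contained in $P$.
These prime ideals are invariant under all derivations. Chuang and
Lee~\cite{CL} considered the problem of whether every semiprime
associative ring has a family of prime ideals with zero intersection
that are invariant under all derivations, and proved that this is so
for countable rings and for PI rings. Their result for countable rings
is thus a special case of ours.

In Section 3 we show that this problem too has a negative solution in
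general. In every positive characteristic there is a semiprime algebra
$R$ with a derivation $\delta$ such that $1\in\delta(P)$ for every
prime ideal $P$ (Theorem~\ref{assoc}). In odd characteristic, adjoining
$\delta$ to $R^{(-)}/Z(R)$ gives a non-degenerate Lie algebra with no
strongly prime image (Theorem~\ref{lie}). The construction combines two
familiar devices: the derivation $d/dt$ of $F[t]/(t^p)$, which
underlies Block's differentiably simple rings~\cite{Bl}, and the tree
of finite sequences that is used in set theory to collapse $\aleph_1$.
A similar contrast between the countable and uncountable cases is known
for the primitivity of prime $C^*$-algebras~\cite{We}.

Section 4 returns to the notions studied in~\cite{PS}. We prove that a
countably generated multiplicatively semiprime algebra is a subdirect
product of multiplicatively prime algebras, and that this fails in
dimension $\aleph_1$, even in characteristic zero. We also show that a
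non-degenerate Lie algebra of countable dimension may have an algebra
of quotients with no strongly prime image (Theorem~\ref{quot}).

\section{Preliminaries}

Throughout, $\Phi$ is a non-zero commutative unital ring. Algebras are
$\Phi$-algebras, not assumed to be associative or unital. The
\emph{multiplication algebra} $M(A)$ of an algebra $A$ is the unital
subalgebra of $\mathrm{End}_\Phi(A)$ generated by the left and right
multiplications. The ideal generated by an element $x$ is then
$\id(x)=M(A)x$.

An algebra is \emph{semiprime} if $I^2\neq0$ for every non-zero ideal
$I$. It is \emph{prime} if it is non-zero and $IJ\neq0$ for all
non-zero ideals $I$ and $J$. As in~\cite{CM}, we call $A$
\emph{multiplicatively semiprime} (respectively, \emph{prime}) if both
$A$ and $M(A)$ are semiprime (respectively, prime).

Two ideals $I$, $J$ of a semiprime algebra satisfy $IJ=0$ if and only
if $I\cap J=0$. Hence there is a largest ideal $I^\perp$ with
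$I\cap I^\perp=0$, and $x\in I^\perp$ exactly when $\id(x)\cap I=0$.
The ideal $I$ is \emph{essential} if $I^\perp=0$. In a semiprime Lie
algebra, $I^\perp$ is the annihilator $\Ann(I)=\{x\mid [x,I]=0\}$.

The following facts are known (for the last one, cf.~\cite{Ca}).

\begin{lem}\label{perp}
Let $I$ be an ideal of a semiprime algebra $A$.
\begin{enumerate}[{\rm (i)}]\itemsep=1mm
\item If $\lambda\in\Phi$ and $\lambda I=0$, then
$\lambda A\subseteq I^\perp$.
\item $I^\perp$ is invariant under every derivation of $A$.
\item If $A$ is multiplicatively semiprime and $\mu\in M(A)$ satisfies
$\mu(I)=0$, then $\mu(A)\subseteq I^\perp$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The ideal $\lambda A$ satisfies $I(\lambda A)=0$.

(ii) If $d$ is a derivation, then $I^\perp+d(I^\perp)$ is an ideal. For
$x$ in $I$ and $y$ in $I^\perp$ we have
$x\,d(y)=-d(x)y\in I\cap I^\perp=0$, so this ideal lies in $I^\perp$.

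(iii) The sets $N=\{\nu\mid\nu(I)=0\}$ and
$N'=\{\nu\mid\nu(A)\subseteq I\}$ are ideals of $M(A)$ with $NN'=0$.
Since $M(A)$ is semiprime, $N'N=0$. Left multiplications by elements of
$I$ lie in $N'$, so the ideal spanned by $N(A)$ is annihilated by $I$.
\end{proof}

Let $L$ be a Lie algebra, and write $\ad_x(y)=[x,y]$. An element $x$
with $\ad_x^2=0$ is an \emph{absolute zero divisor}, so that $L$ is
non-degenerate when it has no such element other than zero. In that
case $L$ is semiprime. An ideal $P$ is \emph{strongly prime} if $L/P$
is prime and non-degenerate. The \emph{Kostrikin radical} $K(L)$ is the
smallest ideal with non-degenerate quotient. It is the intersection of
the strongly prime ideals of $L$ if and only if $L/K(L)$ is a subdirect
product of strongly prime algebras.

The next lemma is also known (see \cite{Z1}, \cite{FGG}, \cite{PS2}),
and rests on computations of Kostrikin~\cite{Ko}. We include a proof,
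since it is the only source of the hypothesis $1/6\in\Phi$.

\begin{lem}\label{kos}
Suppose that $1/6\in\Phi$, and let $I$ be an ideal of a Lie algebra $L$.
\begin{enumerate}[{\rm (i)}]\itemsep=1mm
\item If $I$ is non-degenerate and $x\in L$ satisfies $[x,[x,I]]=0$,
then $[x,I]=0$.
\item If $L$ is non-degenerate, then so are $I$ and $L/\Ann(I)$.
\end{enumerate}
\end{lem}

\begin{proof}
In this proof, a capital letter denotes the adjoint operator of the
element with the corresponding small letter.

(i) We may assume that $L=\Phi x+I$, so that $X^2=0$. For every $u$ in
$L$ we have $0=\ad_{X^2u}=-2XUX$. Let $a\in I$. Taking $u=A^4x$ and
expanding $U$, we obtain $6XA^2XA^2X=0$.

Put $c=[x,a]$. Then $C^2=-XA^2X$ and $XC=0$, whence $C^3=0$. From
$\ad_{C^3a}=0$ we get $C^2AC=CAC^2$, and therefore $C^2AC^2=0$. For
$d=C^2a$ it follows that
\begin{align*}
D^2&=(C^2A-2CAC+AC^2)^2\\
&=C^2A^2C^2-2C^2ACAC+4CAC^2AC-2CACAC^2\\
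&=C^2A^2C^2=XA^2XA^2XA^2X=0\,.
\end{align*}
As $d\in I$, we conclude that $d=0$.

Thus the trilinear map $f(u,v,w)=XUVXw$ satisfies $f(a,a,a)=0$ for all
$a$ in $I$. It is symmetric in $u,v$ because $X[U,V]X=0$, and in $v,w$
because $VXw-WXv=X[v,w]$. By linearization, $f$ vanishes on $I$. Hence
$C^2I=0$, and so $c=0$.

(ii) Let $x\in I$ satisfy $X^2I=0$, and let $y\in L$. Since
$XL\subseteq I$, we have $X^3=0$ and $X^2YX=0$. Now $\ad_{X^3y}=0$
gives $XYX^2=0$. Put $z=X^2y$, so that $Z=X^2Y-2XYX+YX^2$ and $XZ=0$.
The operator $Z$ maps $L$ into $I$, where it agrees with $-2XYX$. Hence
$Z^2=0$ and $z=0$. This shows that $X^2=0$, so $x=0$. Thus $I$ is
non-degenerate.

Finally, if $x\in L$ and $X^2L\subseteq\Ann(I)$, then
$X^2I\subseteq I\cap\Ann(I)=0$, and (i) gives $x\in\Ann(I)$.
\end{proof}

\section{Subdirect decompositions: The countably generated case}

A countably generated algebra may have uncountably many elements, and
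$\Phi$ need not be Noetherian. Our first lemma will allow us to deal
with all the elements of a finitely generated submodule in one step.

Let $A$ be a semiprime algebra. By a \emph{system} we mean a set $S$ of
$m$-tuples of elements of $A$, for some $m\geq1$. For $\lambda$ in
$\Phi^m$ and $s$ in $S$, write $\lambda\cdot s=\sum_i\lambda_is_i$. We
say that $\lambda$ \emph{solves $S$ on} an ideal $I$ if
$\lambda\cdot S\subseteq I^\perp$. In this case it also solves $S$ on
every smaller ideal.

\begin{lem}\label{finite}
Let $S$ be a system and $I$ a non-zero ideal of $A$. There are a
non-zero ideal $J\subseteq I$ and a finite subset $S_0$ of $S$ such
that, for every ideal $K\subseteq J$, each solution of $S_0$ on $K$
solves $S$ on $K$.
\end{lem}

\begin{proof}
Given a non-zero ideal $J\subseteq I$ and a finite subset $S_0$ of $S$,
let $\rho(J,S_0)$ be the largest $r\leq m$ with the following property:
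there are an ideal $K\subseteq J$ and $r$ solutions of $S_0$ on $K$
whose $r\times m$ matrix has an $r\times r$ minor $\Delta$ with
$\Delta K\neq0$. (For $r=0$ we take $\Delta=1$.) This number does not
increase when $J$ shrinks or $S_0$ grows. Choose $J$ and $S_0$ so that
$r=\rho(J,S_0)$ is as small as possible.

Suppose that $\lambda$ solves $S_0$ on an ideal $K\subseteq J$, but
that $z=\lambda\cdot s\notin K^\perp$ for some $s$ in $S$. Then
$K_1=K\cap\id(z)$ is non-zero, and $\rho(K_1,S_0\cup\{s\})=r$ by
minimality. So there are an ideal $K_2\subseteq K_1$ and solutions
$\xi_1,\dots,\xi_r$ of $S_0\cup\{s\}$ on $K_2$, with an $r\times r$
minor $\Delta$ such that $\Delta K_2\neq0$.

The rows $\xi_1,\dots,\xi_r,\lambda$ all solve $S_0$ on
$K_2\subseteq J$. Hence every minor of size $r+1$ of their matrix
annihilates $K_2$. For each $j\leq m$, form the determinant whose
columns are the $r$ columns of this matrix used in $\Delta$, followed
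by its $j$-th column, and expand it along the last column. We obtain
the $j$-th entry of
\[
\eta=\Delta\lambda-\sum_{i=1}^rc_i\xi_i\,,
\]
where the scalars $c_i$ do not depend on $j$. Thus each entry of $\eta$
is zero or, up to sign, a minor of size $r+1$. By
Lemma~\ref{perp}~(i), $\eta\cdot s\in K_2^\perp$. Since also
$\xi_i\cdot s\in K_2^\perp$, we get $\Delta z\in K_2^\perp$. But then
\[
\Delta K_2\subseteq K_2\cap\id(\Delta z)\subseteq K_2\cap K_2^\perp=0\,,
\]
a contradiction.
\end{proof}

\begin{thm}\label{generic}
Let $A$ be a countably generated semiprime algebra, and let $a$ be a
non-zero element of $A$. There is a prime ideal $P$ of $A$ with
$a\notin P$ such that:
\begin{enumerate}[{\rm (i)}]\itemsep=1mm
\item $P$ is invariant under every derivation of $A$.
\item If $\mu\in M(A)$ and $\mu(A)\subseteq P$, then
$\mu(A)\subseteq I^\perp\subseteq P$ for some ideal $I$.
\item If $A$ is multiplicatively semiprime, then $A/P$ is
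multiplicatively prime.
\end{enumerate}
\end{thm}

\begin{proof}
The $\Phi$-modules $A$ and $M(A)$ are spanned by sequences
$a_1,a_2,\dots$ and $\mu_1,\mu_2,\dots$, respectively. For $m\geq1$,
consider the systems
\begin{align*}
S_m&=\{(\mu_i(y))_{i\leq m}\mid y\in A\}\,,\\
S'_m&=\{(\nu(a_i)\,\nu'(a_j))_{i,j\leq m}\mid \nu,\nu'\in M(A)\}\,,\\
S''_m&=\{(\mu_i\nu\mu_j(y))_{i,j\leq m}\mid \nu\in M(A),\ y\in A\}\,.
\end{align*}
Arrange all of them in one sequence and apply Lemma~\ref{finite} to
each in turn. We obtain a chain of non-zero ideals
$\id(a)=J_0\supseteq J_1\supseteq\cdots$, in which $J_n$ satisfies the
conclusion of that lemma for the $n$-th system.

By Zorn's lemma, there is a family $\cF$ of non-zero ideals that is
maximal subject to containing every $J_n$ and being closed under finite
intersections. By maximality, an ideal that has non-zero intersection
with every member of $\cF$ belongs to $\cF$. Put
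\[
P=\bigcup_{I\in\cF}I^\perp\,.
\]
The union is directed, so $P$ is an ideal. It satisfies (i) by
Lemma~\ref{perp}~(ii). Moreover, $x\notin P$ if and only if
$\id(x)\in\cF$. In particular, $a\notin P$.

For each of our systems $S$ we have:
\begin{equation}\label{star}
\text{if }\lambda\cdot S\subseteq P,\text{ then }
\lambda\cdot S\subseteq K^\perp\text{ for some }K\text{ in }\cF\,.
\end{equation}
Indeed, let $J_n$ and $S_0$ be the ideal and the finite subset chosen
for $S$. The finite set $\lambda\cdot S_0$ lies in $I^\perp$ for some
$I$ in $\cF$, and we may take $K=I\cap J_n$. Applied to the systems
$S_m$, statement \eqref{star} gives (ii).

To see that $P$ is prime, suppose that $b=\sum_{i\leq m}\beta_ia_i$ and
$c=\sum_{j\leq m}\gamma_ja_j$ lie outside $P$ and that
$\id(b)\,\id(c)\subseteq P$. Apply \eqref{star} to $S'_m$ and
$\lambda=(\beta_i\gamma_j)$ to find $K$ in $\cF$ with
$\id(b)\,\id(c)\subseteq K^\perp$. The ideal $K\cap\id(b)\cap\id(c)$
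belongs to $\cF$, so it is non-zero. Its square lies in
$K\cap K^\perp=0$, contrary to semiprimeness.

For (iii), note that $M(A/P)$ is the quotient of $M(A)$ by the ideal of
those operators that map $A$ into $P$. Suppose that
$\mu M(A)\mu'(A)\subseteq P$ and $\mu'(A)\not\subseteq P$. By
\eqref{star} for a suitable $S''_m$, there is $K$ in $\cF$ with
$\mu M(A)\mu'(A)\subseteq K^\perp$. Hence the ideal $H$ generated by
$\mu'(K)$ satisfies $\mu(H)\subseteq K\cap K^\perp=0$. If $H\cap I=0$
for some $I$ in $\cF$, then $\mu'(I\cap K)=0$, and
Lemma~\ref{perp}~(iii) gives $\mu'(A)\subseteq P$, which we excluded.
Therefore $H\in\cF$, and the same lemma gives
$\mu(A)\subseteq H^\perp\subseteq P$. Thus $M(A/P)$ is prime.
\end{proof}

For Lie algebras we obtain a criterion that is valid over any ring of
scalars.

\begin{thm}\label{positive}
For a countably generated non-degenerate Lie algebra $L$, the following
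conditions are equivalent:
\begin{enumerate}[{\rm (i)}]\itemsep=1mm
\item $L$ is a subdirect product of strongly prime Lie algebras.
\item $L/\Ann(I)$ is non-degenerate for every ideal $I$ of $L$.
\item The strongly prime ideals of $L$ that are invariant under all
derivations have zero intersection.
\end{enumerate}
If $1/6\in\Phi$, these conditions always hold.
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii)\,: Suppose that $[x,[x,L]]\subseteq\Ann(I)$, and
let $P$ be a strongly prime ideal. Either $I\subseteq P$, or else
$\Ann(I)\subseteq P$ and hence $x\in P$. In both cases
$[x,I]\subseteq P$. Therefore $[x,I]=0$.

(ii)$\Rightarrow$(iii)\,: Given $a\neq0$, let $P$ be as in
Theorem~\ref{generic}. If $\ad_x^2(L)\subseteq P$, then
$\ad_x^2(L)\subseteq\Ann(I)\subseteq P$ for some ideal $I$, and so
$x\in\Ann(I)\subseteq P$. Thus $P$ is strongly prime.

The implication (iii)$\Rightarrow$(i) is clear, and the last assertion
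follows from Lemma~\ref{kos}~(ii).
\end{proof}

We draw two consequences for algebras that need not be countably
generated.

\begin{cor}\label{essential}
Suppose that $1/6\in\Phi$. Let $L$ be a non-degenerate Lie algebra with
an essential ideal $I$ that is countably generated as an algebra. Then
$L$ is a subdirect product of strongly prime Lie algebras.
\end{cor}

\begin{proof}
By Lemma~\ref{kos} and Theorem~\ref{positive}, the strongly prime
ideals $P$ of $I$ that are invariant under $\Der(I)$ have zero
intersection. Each such $P$ is an ideal of $L$, and hence so is
$P'=\{x\in L\mid[x,I]\subseteq P\}$. As $I/P$ has zero centre,
$P'\cap I=P$. Thus $I/P$ is an ideal of $L/P'$ with zero annihilator.
It meets every non-zero ideal, so $L/P'$ is prime, and
Lemma~\ref{kos}~(i) shows that $L/P'$ is non-degenerate. The
intersection of the ideals $P'$ is $\Ann(I)=0$.
\end{proof}

\begin{cor}\label{local}
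Suppose that $1/6\in\Phi$. Every countable subset of a non-degenerate
Lie algebra lies in a countable $\mathbb Z[1/6]$-subalgebra which is a
subdirect product of strongly prime Lie $\mathbb Z[1/6]$-algebras.
\end{cor}

\begin{proof}
For each $x\neq0$ choose $x'$ with $[x,[x,x']]\neq0$. The smallest
$\mathbb Z[1/6]$-subalgebra that contains the given set and is closed
under $x\mapsto x'$ is countable and non-degenerate. Apply
Theorem~\ref{positive}.
\end{proof}

This is enough to reduce elementwise statements, such as the
characterization of orthogonal ideals in~\cite{BGG}, to the strongly
prime case, whatever the size of the algebra.

\section{Counterexamples: The associative and Lie cases}

Let $F$ be a field of characteristic $p\geq0$. (The case $p=0$ will
only be needed in Section 4.) Let $W$ be the unital associative
$F$-algebra with generators $t$, $h$ and relation $ht-th=1$, together
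with $t^p=h^p=0$ if $p>0$. It is the Weyl algebra if $p=0$, and the
matrix algebra $\mathrm{End}_F(F[t]/(t^p))$ if $p>0$. In both cases it
is central simple.

For an infinite set $\Omega$, form the central simple algebra
\[
T=\bigotimes_{\alpha\in\Omega}W_\alpha\,,
\]
where $W_\alpha$ is a copy of $W$ with generators $t_\alpha$,
$h_\alpha$. Each element of $T$ involves only finitely many indices.
There is a derivation $\delta$ of $T$ with
\[
\delta(t_\alpha)=1\,,\qquad\delta(h_\alpha)=0\qquad(\alpha\in\Omega)\,.
\]
On $\bigotimes_{\alpha\in E}W_\alpha$, for $E$ finite, it is the inner
derivation given by $\sum_{\alpha\in E}h_\alpha$. If $p>0$, then
$\delta^p$ is a derivation that kills the generators, so $\delta^p=0$.

Let $\Lambda$ be a discrete space with at least two points, and give
$Y=\Lambda^{\mathbb N}$ the product topology. For a finite (possibly
empty) sequence $s$ in $\Lambda$, let $Y_s$ be the set of points of $Y$
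that begin with $s$, and let $e_s$ be its characteristic function. The
sets $Y_s$ are closed and open, and form a base of the topology. We
have $e_se_{s'}=e_{s'}$ if $s'$ extends $s$, and $e_se_{s'}=0$ if
neither sequence extends the other. Consequently:
\begin{equation}\label{chain}
\text{sets }Y_s\text{ that meet pairwise have a point in common.}
\end{equation}

For an $F$-algebra $B$, denote by $\cC(B)$ the algebra of locally
constant $B$-valued functions defined on dense open subsets of $Y$. Two
functions are identified if they agree on a dense open set, and the
operations are pointwise. An element of $\cC(B)$ is non-zero exactly
when it equals a non-zero constant on some non-empty open set. We
regard $B$ as the subalgebra of constant functions, and we let $\delta$
act pointwise on $\cC(T)$.

\begin{definition}\label{adm}
A $\delta$-invariant subalgebra $R$ of $\cC(T)$ that contains every
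$e_s$ will be called \emph{admissible} if:
\begin{enumerate}[(a)]\itemsep=1mm
\item For every non-empty open set $U$ and every $b$ in $T$, there is
$s$ with $Y_s\subseteq U$ and $e_sb\in R$.
\item For every $y$ in $Y$ there is an element $t$ of $R$, with values
in $\{t_\alpha\mid\alpha\in\Omega\}$, which is central modulo the ideal
\[
N_y=\sum_{s\,:\,y\notin Y_s}e_sR\,.
\]
\end{enumerate}
\end{definition}

Observe that the element in (b) satisfies $\delta(t)=1$, and also
$t^p=0$ if $p>0$.

\begin{lem}\label{exist}
If $\Lambda=\Omega$ has cardinality $\aleph_1$, there is an admissible
algebra $R$ of dimension $\aleph_1$ that contains every $t_\alpha$. If
$p>0$, each finite subset of $R$ lies in a finite-dimensional
$\delta$-invariant subalgebra.
\end{lem}

\begin{proof}
Let $T_s$ be the unital subalgebra of $T$ generated by all the
$t_\alpha$ and by those $h_\beta$ for which $\beta$ is a term of $s$.
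It is $\delta$-invariant, and $T_s\subseteq T_{s'}$ if $s'$ extends
$s$. Hence
\[
R=\sum_se_sT_s
\]
is a $\delta$-invariant subalgebra of dimension $\aleph_1$ that
contains every $e_s$ and every $t_\alpha$.

For (a), choose a basic open set inside $U$ and prolong its defining
sequence by the indices involved in $b$. For (b), use that $\Omega$ is
uncountable to choose $\alpha$ which is not a term of $y$. If
$y\in Y_s$, then $t_\alpha$ commutes with $e_sT_s$. If $y\notin Y_s$,
then $e_sT_s\subseteq N_y$. So $t=t_\alpha$ will do.

The last assertion holds because a finite subset of $R$ involves only
finitely many of the $e_s$ and finitely many of the $W_\alpha$.
\end{proof}

\begin{thm}\label{assoc}
Let $p>0$ and let $R$ be admissible. Then $R$ is semiprime, and
$1\in\delta(P)$ for every prime ideal $P$ of $R$.

In particular, over every field of positive characteristic there is a
locally finite-dimensional semiprime algebra with a nilpotent
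derivation that leaves no prime ideal invariant.
\end{thm}

\begin{proof}
Let $r\in R$ equal a constant $a\neq0$ on a non-empty open set $U$.
Choose $b$ in $T$ with $aba\neq0$, and then $s$ as in (a). We have
$r(e_sb)r=e_saba\neq0$, so $R$ is semiprime.

Let $P$ be a prime ideal. The $e_s$ are central, so no two of those
outside $P$ are orthogonal. By \eqref{chain}, there is $y$ such that
$y\in Y_s$ whenever $e_s\notin P$. Thus $N_y\subseteq P$. The element
$t$ given by (b) is central and nilpotent modulo $P$, hence $t\in P$.
As $\delta(t)=1$, this proves the first statement. The second follows
from Lemma~\ref{exist}.
\end{proof}

We now pass to Lie algebras. For $a$ in $T$, write $\ov a$ for the
inner derivation $b\mapsto[a,b]$, and consider the Lie algebra
\[
G=\ov T+F\delta\subseteq\Der(T)\,.
\]
For an admissible algebra $R$ and $r$ in $R$, define $\ov r$ in
$\cC(G)$ pointwise. By (a), $\ov r=0$ exactly when $r$ lies in the
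centre $Z(R)$. So $\ov R\cong R^{(-)}/Z(R)$, where $R^{(-)}$ is $R$
under the commutator. Since $[\delta,\ov r]=\ov{\delta(r)}$, the space
\[
L_R=\ov R+F\delta
\]
is a Lie subalgebra of $\cC(G)$ that contains $\ov R$ as an ideal.

\begin{rem}\label{lift}
Let $U$ be a non-empty open set and let $g_i=\ov{b_i}+\kappa_i\delta$
be finitely many elements of $G$. Repeated use of (a) gives elements
$\ov{e_{s_i}b_i}+\kappa_i\delta$ of $L_R$, with $e_{s_i}b_i$ in $R$,
which agree with the $g_i$ on a common non-empty open subset of $U$.
\end{rem}

\begin{lem}\label{nondeg}
Let $p\neq2$. If $g\in G$ and $[g,[g,\ov T]]=0$, then $g=0$.
Consequently, $L_R$ is non-degenerate for every admissible $R$.
\end{lem}

\begin{proof}
The hypothesis says that $g^2(T)\subseteq F$. Write
$g=\ov a+\kappa\delta$ and take an index $\beta$ not involved in $a$.
Then $g(h_\beta)=0$, so $g^2(b)h_\beta=g^2(bh_\beta)\in F$ for all $b$
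in $T$. This forces $g^2=0$. Hence $2g(b)g(c)=g^2(bc)=0$, and
\[
g(b)\,c\,g(b)=g(b)g(cb)-g(b)g(c)b=0
\]
for all $b$, $c$ in $T$. As $T$ is simple, $g=0$.

Now let $x\in L_R$ equal a constant $g\neq0$ on a non-empty open set.
Choose $b$ with $[g,[g,\ov b]]\neq0$. Remark~\ref{lift} provides $z$ in
$L_R$ with $[x,[x,z]]\neq0$.
\end{proof}

\begin{lem}\label{point}
Let $R$ be admissible, and let $\pi$ be a homomorphism of $L_R$ onto a
prime Lie algebra. Then $\pi(\ov R)\neq0$, and $\pi(\ov{N_y})=0$ for
some $y$ in $Y$.
\end{lem}

\begin{proof}
The first assertion holds because $L_R/\ov R$ is abelian. Each
$\ov{e_sR}$ is an ideal of $L_R$, and $[\ov{e_sR},\ov{e_{s'}R}]=0$ when
$Y_s\cap Y_{s'}=\emptyset$. Hence the sets $Y_s$ with
$\pi(\ov{e_sR})\neq0$ meet pairwise, and we take a common point $y$.
\end{proof}

\begin{thm}\label{lie}
Let $p>2$ and let $R$ be admissible. Then $L_R$ is a non-zero
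non-degenerate Lie algebra with no strongly prime homomorphic image.

In particular, over every field of odd characteristic there is such a
Lie algebra which is locally finite-dimensional and has dimension
$\aleph_1$.
\end{thm}

\begin{proof}
Non-degeneracy was shown in Lemma~\ref{nondeg}. Suppose that $\pi$ maps
$L_R$ onto a strongly prime algebra. Take $y$ as in Lemma~\ref{point},
and then $t$ as in (b). The subspace
\[
V=\{r\in R\mid\pi(\ov r)=0\}
\]
is $\delta$-invariant, contains $N_y$, and is different from $R$.

Let $u\in t^{p-1}R$. For $v$ in $R$ and $\kappa$ in $F$ we have
\[
[\ov u,[\ov u,\ov v+\kappa\delta]]=\ov{[u,w]}\,,\qquad
\text{where }w=[u,v]-\kappa\delta(u)\,.
\]
Since $t$ is central modulo $N_y$, we see that $w\in t^{p-2}R+N_y$ and
$[u,w]\in t^{2p-3}R+N_y$. But $2p-3\geq p$, so $[u,w]\in N_y$.
Therefore $\pi(\ov u)$ is an absolute zero divisor, and must be zero.
This shows that $t^{p-1}R\subseteq V$.

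If $1\leq k\leq p-1$ and $t^kR\subseteq V$, then
\[
kt^{k-1}r=\delta(t^kr)-t^k\delta(r)\in V
\]
for every $r$ in $R$, so $t^{k-1}R\subseteq V$. By descending induction
$V=R$, a contradiction.

For the last statement use the algebra of Lemma~\ref{exist}, and note
that the elements $\ov{t_\alpha}$ are linearly independent.
\end{proof}

In characteristics $2$ and $3$ there is a second and simpler
obstruction, namely the failure of Lemma~\ref{kos}.

\begin{prop}\label{small}
Over every field $F$ of characteristic $2$ or $3$ there is a finitely
generated non-degenerate Lie algebra which is not a subdirect product
of strongly prime Lie algebras.
\end{prop}

\begin{proof}
We first find a finite-dimensional non-degenerate Lie algebra $S$ with
a derivation $d\neq0$ such that $d^2=0$.

In characteristic $2$, let $S=F^3$ with the vector product, so that
\[
[x,[x,y]]=(x\cdot y)x-(x\cdot x)y\,.
\]
If this vanishes for all $y$, then taking $y\notin Fx$ gives
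$x\cdot x=0$, and then $x=0$. For $w=(1,1,0)$, the map $d=\ad_w^2$ is a
derivation. It is given by $d(y)=(w\cdot y)w$, so $d\neq0$ and $d^2=0$.

In characteristic $3$, let $S$ be the space of split octonions of trace
zero under the commutator. It is a Lie algebra, because in an
alternative algebra the Jacobi sum is six times the associator. If $n$
is the norm and $n(\ ,\ )$ its polar form, then
$[x,[x,y]]=2n(x,y)x-4n(x)y$, and $S$ is non-degenerate as before. The
Lie algebra $\mathfrak{sl}_3(F)$ acts on Zorn's vector matrices by
derivations, with $S\cong F\oplus F^3\oplus(F^3)^*$ as a module. Let
$d$ be the action of the matrix unit $e_{12}$.

Let $H$ be the free Lie algebra on $u$ and $v$. It is non-degenerate,
since by the Shirshov--Witt theorem any two linearly independent
elements freely generate a free subalgebra. Let $H$ act on $S$ by
$u\mapsto d$, $v\mapsto0$, and form the semidirect product
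$L=S\rtimes H$. It is finitely generated, and it is non-degenerate
because $S$ and $L/S$ are. Now $[u,[u,L]]\subseteq[H,H]\subseteq\Ann(S)$,
whereas $u\notin\Ann(S)$. So condition (ii) of Theorem~\ref{positive}
fails.
\end{proof}

In characteristic $2$ it is common to require also that an absolute
zero divisor $x$ satisfy $\ad_x\ad_y\ad_x=0$ for all $y$. The example
works equally with this convention, since $[d(S),d(S)]=0$.

We can now collect our results. We use the theorem of Garc\'\i a and
G\'omez Lozano~\cite{GG} that every non-degenerate Lie algebra over a
field of characteristic zero is a subdirect product of strongly prime
Lie algebras.

\begin{thm}\label{main}
Consider the assertion that $K(L)$ is the intersection of the strongly
prime ideals of $L$.
\begin{enumerate}[{\rm (i)}]\itemsep=1mm
\item It holds for all countably generated Lie $\Phi$-algebras if and
only if it holds for all finitely generated ones, if and only if
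$1/6\in\Phi$.
\item It holds for all Lie $\Phi$-algebras if and only if $\Phi$ is a
$\mathbb Q$-algebra.
\end{enumerate}
\end{thm}

\begin{proof}
If $1/6\in\Phi$ and $L$ is countably generated, apply
Theorem~\ref{positive} to $L/K(L)$. If $\Phi$ is a $\mathbb Q$-algebra,
apply the theorem just quoted to $L/K(L)$, viewed over $\mathbb Q$. Its
strongly prime ideals $P$ over $\mathbb Q$ are $\Phi$-submodules,
because $\Phi P$ is central modulo $P$.

Conversely, if a prime number $p$ is not invertible in $\Phi$, then
$\Phi$ has a residue field $F$ of characteristic $p$. A Lie $F$-algebra
is a $\Phi$-algebra with the same ideals. Now use
Proposition~\ref{small} if $p\leq3$, and Theorem~\ref{lie} if $p\geq5$.
\end{proof}

\section{Multiplicative semiprimeness and algebras of quotients}

Let $L\subseteq Q$ be Lie algebras. Following \cite{msm}, $Q$ is an
\emph{algebra of quotients} of $L$ if for each non-zero $q$ in $Q$
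there is an ideal $I$ of $L$, with zero annihilator in $L$, such that
$0\neq[I,q]\subseteq L$. The extension is \emph{dense} if no non-zero
element of $M(Q)$ vanishes on $L$ (see \cite{Ca}). The main results
of~\cite[Section 3]{PS} concern dense extensions in which $Q$ is a
multiplicatively semiprime algebra of quotients. We shall see that our
examples are of this kind. We keep the notation of the previous
section, and assume that $p\neq2$.

\begin{lem}\label{G}
The ideal $\ov T$ of $G$ is a faithful simple $M(G)$-module. In
particular, $M(G)$ is prime.
\end{lem}

\begin{proof}
If $\beta$ is not involved in $b\in T$, then $b=[h_\beta,t_\beta b]$.
So $T=[T,T]$. By Herstein's theorem~\cite[Chapter 1]{He}, if $B$ is a
simple non-commutative ring of characteristic not $2$, then
$[B,B]/([B,B]\cap Z(B))$ is a simple Lie ring. Hence $\ov T$ is a
simple Lie algebra, and so a simple $M(G)$-module.

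Suppose that $\mu\in M(G)$ vanishes on $\ov T$. Write
$\mu=\lambda1+\sum_i\mu_i\ad_{g_i}$, with $\mu_i$ in $M(G)$ and
$g_i=\ov{a_i}+\kappa_i\delta$. Let $E$ be the finite set of indices
involved in the $a_i$. For $\beta\notin E$, the non-zero element
$\ov{h_\beta}$ commutes with every $g_i$, whence $\lambda=0$. If
$h_E=\sum_{\alpha\in E}h_\alpha$, then $\delta-\ov{h_E}$ also commutes
with every $g_i$. Therefore $\mu(\delta)=\mu(\ov{h_E})=0$, and $\mu=0$.
\end{proof}

For an admissible algebra $R$, let $R_0$ be the subalgebra spanned by
those of its elements that have the form $e_sb$, with $b$ in $T$. By
(a) we have $\ov{R_0}\cong R_0^{(-)}/Z(R_0)$. For the algebra of
Lemma~\ref{exist}, $R_0=R$.

\begin{prop}\label{dense}
Let $R$ be admissible. Then $L_R$ is a multiplicatively semiprime
algebra of quotients of $\ov{R_0}$, and the extension
$\ov{R_0}\subseteq L_R$ is dense.
\end{prop}

\begin{proof}
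By Lemma~\ref{nondeg}, $L_R$ is semiprime. Let $\mu$ be a non-zero
element of $M(L_R)$, written as a polynomial in
$\ad_{x_1},\dots,\ad_{x_k}$, and let $\mu(x_0)\neq0$. Choose a
non-empty open set $U$ on which $x_0,\dots,x_k$ are constant and
$\mu(x_0)$ is non-zero. Over $U$, the operator $\mu$ acts pointwise as
a non-zero element $\mu'$ of $M(G)$. By Lemma~\ref{G}, there are $\nu'$
in $M(G)$ and $b$ in $T$ with $\mu'\nu'\mu'(\ov b)\neq0$. Apply
Remark~\ref{lift} to $\ov b$ and to the elements of $G$ that occur in
an expression for $\nu'$. We obtain $\nu$ in $M(L_R)$ and $r$ in $R_0$
with $\mu\nu\mu(\ov r)\neq0$. This proves both that $M(L_R)$ is
semiprime and that the extension is dense.

Now let $q=\ov r+\kappa\delta$ be a non-zero element of $L_R$. Let $I$
be the span of the elements $e_sb$ of $R$ such that $q$ is constant on
$Y_s$. It is an ideal of $R_0$. For such an element, if $q=g$ on $Y_s$,
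then
\[
e_sg(b)=[r,e_sb]+\kappa\delta(e_sb)\in R\,.
\]
Hence $[q,\ov I]\subseteq\ov I$. Any non-zero $x$ in $L_R$ equals a
constant $g'\neq0$ on a non-empty open set where $q$ is constant. By
Lemma~\ref{nondeg}, $[g',\ov b]\neq0$ for some $b$, and then (a) gives
$[x,\ov I]\neq0$. Thus $\ov I$ has zero annihilator in $L_R$, and
$0\neq[\ov I,q]\subseteq\ov{R_0}$.
\end{proof}

\begin{thm}\label{msp}
A countably generated algebra over any ring of scalars is
multiplicatively semiprime if and only if it is a subdirect product of
multiplicatively prime algebras.

On the other hand, over every field of characteristic not $2$ there is
a multiplicatively semiprime Lie algebra of dimension $\aleph_1$ with
no multiplicatively prime homomorphic image.
\end{thm}

\begin{proof}
The ``only if'' part follows from Theorem~\ref{generic}~(iii). The
converse, noted in~\cite{Go3}, holds because a subdirect decomposition
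of $A$ into algebras $A/P$ induces one of $M(A)$ into the algebras
$M(A/P)$.

For the second statement, take $L_R$ with $R$ as in Lemma~\ref{exist}.
It is multiplicatively semiprime by Proposition~\ref{dense}. Suppose
that $\pi$ maps it onto a multiplicatively prime algebra $S$. By
Lemma~\ref{point}, the ideal $I=\pi(\ov R)$ is non-zero, so
$I^\perp=0$. Take $y$ as in that lemma and $t$ as in (b). For $a$, $b$
in $R$, put
\[
\mu=\ad_{\ov{ta}}\,\ad_{\ov b}-\ad_{\ov a}\,\ad_{\ov{tb}}\,.
\]
As $t$ is central modulo $N_y$, we have $\mu(\ov R)\subseteq\ov{N_y}$.
The operator induced by $\mu$ on $S$ therefore vanishes on $I$, and it
is zero by Lemma~\ref{perp}~(iii). However,
\[
\mu(\delta)=-\ov{[ta,\delta(b)]}+\ov{[a,b+t\delta(b)]}
\equiv\ov{[a,b]}\pmod{\ov{N_y}}\,.
\]
Hence $[I,I]=0$, which is impossible.
\end{proof}

We finish by showing that Corollary~\ref{essential} does not extend
from essential ideals to subalgebras of quotients.

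\begin{thm}\label{quot}
Over every field of odd characteristic there is a dense extension of
Lie algebras $L\subseteq Q$ such that:
\begin{enumerate}[{\rm (i)}]\itemsep=1mm
\item $L$ has countable dimension and is a subdirect product of simple
non-degenerate Lie algebras.
\item $Q$ is a non-degenerate, multiplicatively semiprime algebra of
quotients of $L$.
\item $Q$ is non-zero and has no strongly prime homomorphic image.
\end{enumerate}
\end{thm}

\begin{proof}
Take $\Lambda=\{0,1\}$ and $\Omega=\mathbb N=\{1,2,\dots\}$. For $y$ in
$Y$, define a locally constant function $\tau_y$ on the dense open set
$Y\setminus\{y\}$ by $\tau_y(z)=t_n$, where $n$ is the first place at
which $z$ differs from $y$. Let $R$ be the subalgebra of $\cC(T)$
generated by $T$, the $e_s$ and the $\tau_y$. It is $\delta$-invariant,
and it satisfies (a) because it contains $T$.

We check (b) with $t=\tau_y$. This element commutes with every $e_s$
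and every $\tau_z$. Let $b\in T$ involve only indices up to $n$, and
let $s$ consist of the first $n$ terms of $y$. On $Y_s\setminus\{y\}$
the function $\tau_y$ takes values $t_m$ with $m>n$, so
$e_s[\tau_y,b]=0$. Since $1-e_s$ is the sum of the $e_{s'}$ over the
other sequences $s'$ of length $n$, we get $[\tau_y,b]\in N_y$. Thus
$\tau_y$ commutes modulo $N_y$ with the generators of $R$, and $R$ is
admissible.

Put $L=\ov{R_0}$ and $Q=L_R$. Here $R_0=\sum_se_sT$ has countable
dimension, and its elements are locally constant on all of $Y$.
Evaluation at the points of $Y$ presents $L$ as a subdirect product of
copies of $\ov T$, which is simple by the proof of Lemma~\ref{G} and
non-degenerate by Lemma~\ref{nondeg}. The remaining assertions follow
from Theorem~\ref{lie} and Proposition~\ref{dense}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bl} R. E. Block, \emph{Determination of the differentiably
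simple rings with a minimal ideal}, Ann. of Math. (2) \textbf{90}
(1969), 433--459.

\bibitem{BGG} J. Brox, E. Garc\'\i a, M. G\'omez Lozano, \emph{An
elemental characterization of orthogonal ideals in Lie algebras},
Mediterr. J. Math. \textbf{11} (2014), 1061--1067.

\bibitem{Ca} M. Cabrera, \emph{Ideals which memorize the extended
centroid}, J. Algebra Appl. \textbf{1} (2002), 281--288.

\bibitem{CM} M. Cabrera, A. A. Mohammed, \emph{Extended centroid and
central closure of multiplicatively semiprime algebras}, Comm. Algebra
\textbf{29} (2001), 1215--1233.

\bibitem{CL} C.-L. Chuang, T.-K. Lee, \emph{Semiprime rings with prime
ideals invariant under derivations}, J. Algebra \textbf{302} (2006),
305--312.

\bibitem{FGG} A. Fern\'andez L\'opez, E. Garc\'\i a, M. G\'omez Lozano,
\emph{The Jordan socle and finitary Lie algebras}, J. Algebra
\textbf{280} (2004), 635--654.

\bibitem{GG} E. Garc\'\i a, M. G\'omez Lozano, \emph{A characterization
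of the Kostrikin radical of a Lie algebra}, J. Algebra \textbf{346}
(2011), 266--283.

\bibitem{Go1} A. Yu. Golubkov, \emph{The Kostrikin radical and similar
radicals of Lie algebras}, J. Math. Sci. (N.Y.) \textbf{237} (2019),
263--279.

\bibitem{Go2} A. Yu. Golubkov, \emph{Orthogonal completion of algebraic
systems}, arXiv:2609.01854.

\bibitem{Go3} A. Yu. Golubkov, \emph{Orthogonal completion of algebraic
systems II}, arXiv:2609.09178.

\bibitem{He} I. N. Herstein, \emph{Topics in Ring Theory}, University
of Chicago Press, 1969.

\bibitem{Ko} A. I. Kostrikin, \emph{Around Burnside}, Springer-Verlag,
1990.

\bibitem{PS} F. Perera, M. Siles Molina, \emph{Associative and Lie
algebras of quotients}, Publ. Mat. \textbf{52} (2008), 129--149;
arXiv:math/0509510.

\bibitem{PS2} F. Perera, M. Siles Molina, \emph{Strongly non-degenerate
Lie algebras}, Proc. Amer. Math. Soc. \textbf{136} (2008), 4115--4124.

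\bibitem{msm} M. Siles Molina, \emph{Algebras of quotients of Lie
algebras}, J. Pure Appl. Algebra \textbf{188} (2004), 175--188.

\bibitem{We} N. Weaver, \emph{A prime $C^*$-algebra that is not
primitive}, J. Funct. Anal. \textbf{203} (2003), 356--361.

\bibitem{Z1} E. I. Zelmanov, \emph{Lie algebras with an algebraic
adjoint representation}, Math. USSR-Sb. \textbf{49} (1984), 537--552.

\bibitem{Z2} E. I. Zelmanov, \emph{Characterization of the McCrimmon
radical}, Sibirsk. Mat. Zh. \textbf{25} (1984), no.~5, 190--192.

\end{thebibliography}

\end{document}
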